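\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\newenvironment{numitem}
  {\refstepcounter{equation}\begin{itemize}\item[(\theequation)]}
  {\end{itemize}}
\newenvironment{nameditem}[1]
  {\begin{itemize}\item[(#1)]\itshape}
  {\end{itemize}}

\begin{document}

\title{Min-Cost Integer Multiflows in \\ Node-Capacitated Undirected Networks}
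\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with a set $T$ of terminals, whose nodes carry
nonnegative integer capacities and costs. An \emph{integer multiflow} is a
multiset of paths, each joining two different terminals. It is \emph{feasible}
if no node lies on more paths than its capacity allows. Babenko and Karzanov
proved that when fractional path weights are permitted, a cheapest multiflow of
maximum value can be chosen half-integer, and they computed one in strongly
polynomial time by the ellipsoid method.

We show that a cheapest maximum \emph{integer} multiflow can be found in
strongly polynomial time, for arbitrary capacities and costs. The algorithm
calls no linear programming solver. Run with doubled capacities, it also yields
half-integer optimal primal and dual solutions of the fractional problem. The
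main ingredient is a proximity theorem for optimal integer multiflows, which we
derive from an identity for Pfaffians.
\end{abstract}

\bigskip
\noindent\emph{Keywords}: minimum cost multiflow, Mader's paths, proximity,
Pfaffian, strongly polynomial algorithm

\section{Introduction}

\subsection{Multiflows}

Throughout, $G=(VG,EG)$ is a simple undirected graph with $n\ge2$ nodes, and
$VG$ is abbreviated to $V$. A path $P$ has node set $VP$ and edge set $EP$. The
incidence vector of $VP$ in $\R^V$ is $\chi^P$, and the unit vector of a node
$v$ is $\chi^v$. For $x\in\R^V$ and $A\subseteq V$ we put
$x(A):=\sum_{v\in A}x(v)$ and $x(P):=x(VP)$. Inequalities and rounding of
vectors are coordinatewise, and $\supp x$ is the set of indices where $x$ is
nonzero.

Fix a set $T\subseteq V$ of \emph{terminals}; the other nodes are \emph{inner}.
A \emph{$T$-path} is a node-simple path that joins two different terminals and
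has only inner nodes in between. Any walk joining two different terminals
contains a $T$-path, so nothing would be gained below by admitting such walks.

Let $\calP$ be the set of $T$-paths. A \emph{multiflow} $F$ gives each
$P\in\calP$ a weight $F(P)\in\Q_+$. Its \emph{value} and its \emph{load vector}
are
\[
  \val(F):=\sum\nolimits_P F(P),\qquad \hat F:=\sum\nolimits_P F(P)\chi^P .
\]
Given capacities $c\in\Z_+^V$ and costs $a\in\Z_+^V$, we call $F$
\emph{feasible} when $\hat F\le c$, and we define its \emph{cost} as
$a\cdot\hat F$. If all weights are integers, $F$ is an \emph{integer} multiflow
and can be regarded as a multiset of $T$-paths. We deal with two problems.
\begin{nameditem}{$N$}
Among the feasible multiflows of the largest value, find a cheapest one.
\end{nameditem}
\begin{nameditem}{$I$}
Among the feasible integer multiflows of the largest value, find a cheapest one.
\end{nameditem}
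Our main subject is ($I$). It includes the undirected min-cost max-flow problem,
the min-cost maximum $b$-matching problem, and Mader's disjoint paths problem.
Capacities and costs on edges are modeled by subdividing the edges.

\subsection{Previous results}

Babenko and Karzanov~\cite{BK} proved that ($N$) has half-integer optimal primal
and dual solutions, and found them in strongly polynomial time with the help of
the ellipsoid method. Thus ($N$) is, up to a factor of two, the special case of
($I$) in which all capacities are even. Hirai~\cite{Hir13} established
half-integrality for objectives weighted by tree distances. For ($N$) with
$a\equiv0$ he gave a combinatorial strongly polynomial algorithm~\cite{Hir18}.
For general costs, Hirai and Ikeda~\cite{HI} gave a combinatorial algorithm that
is weakly polynomial, as are the earlier ones for edge
capacities~\cite{GK,Hir15}.

Less is known about ($I$). For $c\equiv1$ and $a\equiv0$, a min-max formula is
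due to Mader~\cite{Mad}, and a polynomial algorithm to Lov\'asz~\cite{Lov}. This
case has been extended in two directions. Pap~\cite{Pap07,Pap08} solved ($I$) in
strongly polynomial time for \emph{arbitrary capacities and zero costs}.
Yamaguchi~\cite{Yam} handled \emph{unit capacities and arbitrary costs} by a
reduction to weighted linear matroid parity, which is solved by the algorithm of
Iwata and Kobayashi~\cite{IK}. For general capacities, his result gives only a
pseudo-polynomial algorithm.

The edge version of ($I$) is better understood. Karzanov~\cite{Kar} obtained a
min-max relation for it. Hirai and Pap~\cite{HP} proved a min-max relation and
polynomial solvability for min-cost edge-disjoint paths with tree-metric weights
on the terminal pairs. Iwata and Yokoi~\cite{IY} gave a strongly polynomial
algorithm for edge capacities and zero costs.

To our knowledge, no polynomial algorithm, even a weakly polynomial one, was
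known for ($I$) itself.

\subsection{New results}

We prove that \emph{problem ($I$) is solvable in strongly polynomial time}
(Theorem~\ref{th:main}). This removes the evenness of capacities from the
algorithmic theorem of~\cite{BK}, and it covers the cases of Pap and Yamaguchi
simultaneously.

The algorithm rests on a proximity theorem (Theorem~\ref{th:prox}): if the
capacities change by $d$ units in total, then optimality of an integer multiflow
can be restored while giving up at most $4nd$ copies of each of its paths. The
bound does not involve the costs. Pap's method for zero costs also fixes most of
a known multiflow and then solves a small residual problem. To justify such a
step in the presence of costs, we prove an exchange property of the maximum
integer multiflow value, regarded as a function of the capacities
(Proposition~\ref{prop:exchange}).

The only subroutines we need are Yamaguchi's algorithm, flow decomposition and
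Gaussian elimination. Combined with the half-integrality theorems of~\cite{BK},
this gives a second result: half-integer optimal primal and dual solutions of
($N$) can be computed in strongly polynomial time without the ellipsoid method
or any other general linear programming algorithm (Theorem~\ref{th:half}). We
are not aware of an earlier algorithm of this kind, even for edge capacities.
The degree of our polynomial bound is large, and we have not tried to reduce it.

\section{Preliminaries}

\subsection{Parametric problem}

As in~\cite{BK}, we merge value and cost into one objective by means of a
parameter $\lambda\in\Z_+$.
\begin{nameditem}{$I_\lambda$}
Maximize $\Phi(F):=\lambda\val(F)-a\cdot\hat F$ over the feasible integer
multiflows $F$.
\end{nameditem}
Feasible multiflows cost at most $a\cdot c$. Hence ($I_\lambda$) with
$\lambda=a\cdot c+1$ is problem ($I$). Our main result is as follows.

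\begin{theorem}\label{th:main}
Problem ($I_\lambda$), and therefore ($I$), can be solved by a deterministic
strongly polynomial algorithm.
\end{theorem}

Here the number of elementary operations is polynomial in $n$, and all numbers
have size polynomial in the input size. As is customary for $b$-matchings,
taking the integer part counts as an elementary operation, along with arithmetic
operations and comparisons. The output is a list of paths with their weights.

It will be convenient to treat unused capacities on a par with paths. Put
$J:=\calP\cup V$, and let $M$ be the $V\times J$ matrix with columns
$M_P:=\chi^P$ and $M_v:=\chi^v$. Put $w_P:=\lambda-a(P)$ and $w_v:=0$. Writing
$z_P=F(P)$ for the weights and $z_v=c(v)-\hat F(v)$ for the \emph{slacks}, we
turn ($I_\lambda$) into
\begin{equation}\label{eq:ip}
  \max\{w\cdot z \mid Mz=c,\ z\in\Z_+^J\}.
\end{equation}
Vectors indexed by $J$ are stored as lists of their nonzero entries. We call
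$z\in\Z_+^J$ simply \emph{optimal} if it solves~\eqref{eq:ip} for $c:=Mz$. Note
that
\begin{numitem}\label{eq:mono}
if $z$ is optimal and $z'\le z$, $z'\in\Z_+^J$, then $z'$ is optimal,
\end{numitem}
since replacing the part $z'$ of $z$ by a better solution would improve $z$.

\subsection{Small capacities}

Let $\calS$ be a partition of the terminal set of a graph. An
\emph{$\calS$-path} joins terminals from different classes of $\calS$ and
contains no other terminal. We use the following known result.

\begin{theorem}[Yamaguchi~\cite{Yam}, with Iwata and Kobayashi~\cite{IK}]
\label{th:yam}
Given a graph with nonnegative edge lengths, a partition $\calS$ of its
terminals and a number $k$, one can find in strongly polynomial time $k$
node-disjoint $\calS$-paths of minimum total length, or decide that $k$
node-disjoint $\calS$-paths do not exist.
\end{theorem}

\begin{lemma}\label{lm:small}
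Problem ($I_\lambda$) can be solved with a number of operations polynomial in
$n+c(V)$.
\end{lemma}
\begin{proof}
Replace each node $v$ by $c(v)$ copies, and join the copies of adjacent nodes.
The copies of a terminal form a class of $\calS$. An edge between copies of $u$
and $v$ gets length $\alpha_ua(u)+\alpha_va(v)$, where $\alpha$ is $1$ on
terminals and $\frac12$ on inner nodes. The length of an $\calS$-path then
equals the total cost of its nodes.

A feasible integer multiflow of value $k$ lifts to $k$ disjoint $\calS$-paths
whose total length is its cost. Conversely, $k$ disjoint $\calS$-paths project
to walks in $G$, and these contain a feasible integer multiflow of value $k$ and
no greater cost. It remains to apply Theorem~\ref{th:yam} for all $k\le c(V)$.
\end{proof}

\subsection{Translating to load vectors}

For $x\in\Z_+^V$, let $\nu(x)$ be the maximum value of an integer multiflow $F$
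with $\hat F\le x$, and let $F_x$ be a multiflow attaining it. Define
\[
  f(x):=\lambda\nu(x)-a\cdot x .
\]
A \emph{$c$-maximizer} is a vector that maximizes $f$ over
$\{x\in\Z_+^V\mid x\le c\}$. We have $\Phi(F)\le f(\hat F)$ for every integer
multiflow $F$, and $\Phi(F_x)=f(x)+a\cdot(x-\hat F_x)\ge f(x)$. So the two
maximization problems have equal optimal values, and
\begin{numitem}\label{eq:loads}
\begin{itemize}
\item[(i)] if $F$ solves ($I_\lambda$), then $\hat F$ is a $c$-maximizer;
\item[(ii)] if $x$ is a $c$-maximizer, then $F_x$ solves ($I_\lambda$), and
$\hat F_x(v)=x(v)$ whenever $a(v)>0$.
\end{itemize}
\end{numitem}

\section{Proximity}

\subsection{Proximity of loads}

A \emph{splitting} of a vector $g\in\Z^V$ is a sequence $g_1,\dots,g_m$ of
nonzero integer vectors with sum $g$ such that each $g_j(v)$ lies between $0$
and $g(v)$. The zero vector has the empty splitting. Everything else in the
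paper depends on the following property of $\nu$.

\begin{prop}\label{prop:exchange}
For any $x,y\in\Z_+^V$, there is a splitting $g_1,\dots,g_m$ of $y-x$ such that
$\|g_j\|_\infty\le4$ for all $j$ and
\begin{equation}\label{eq:exchange}
  \nu(y)-\nu(x)\le\sum_{j=1}^m\bigl(\nu(x+g_j)-\nu(x)\bigr).
\end{equation}
\end{prop}

The proof is algebraic and is postponed to Section~\ref{sec:proof}. Since
$\lambda\ge0$ and the cost is linear, \eqref{eq:exchange} remains true with $f$
in place of $\nu$. We pass from splittings to a sensitivity bound in a way
familiar from integer programming, cf.~\cite{CGST}.

\begin{lemma}\label{lm:sens}
Let $c,c'\in\Z_+^V$. For every $c$-maximizer $x$ there is a $c'$-maximizer $y$
with $\|y-x\|_\infty\le4\|c'-c\|_1$.
\end{lemma}
\begin{proof}
Changing the capacities one unit at a time, we may assume that
$\{c,c'\}=\{c^-,c^+\}$, where $c^+=c^-+\chi^u$ for a node $u$.

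Consider any $c^-$-maximizer $p$ and any $c^+$-maximizer $q$. By
Proposition~\ref{prop:exchange}, $q-p$ has a splitting with
$\|g_j\|_\infty\le4$ and
\begin{equation}\label{eq:pq}
  f(q)-f(p)\le\sum_{j=1}^m\bigl(f(p+g_j)-f(p)\bigr).
\end{equation}
Each $p+g_j$ lies between $p$ and $q$, so $0\le p+g_j\le c^+$. The inequality
$p+g_j\le c^-$ can fail only if $g_j(u)=q(u)-p(u)>0$, which happens for at most
one~$j$. Number the vectors so that $p+g_j\le c^-$ for all $j\ge2$.

If $c=c^-$, take $p:=x$ and any $q$. When $q=p$ we are done. Otherwise the terms
with $j\ge2$ in~\eqref{eq:pq} are nonpositive, so $f(q)\le f(p+g_1)$, and
$y:=p+g_1$ is as required.

If $c=c^+$, take $q:=x$ and choose $p$ with $\|q-p\|_1$ minimum. For $j\ge2$ the
vector $p+g_j$ is closer to $q$ than $p$ is, so $f(p+g_j)<f(p)$. If $m\ge2$,
then~\eqref{eq:pq} gives $f(q)<f(p+g_1)$, which is impossible. Hence $m\le1$,
and $y:=p$ is as required.
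\end{proof}

\subsection{Proximity of path weights}

Multiflows with equal loads need not have any path in common. However, the bound
in Lemma~\ref{lm:sens} does not depend on the graph. We can therefore apply the
lemma to a larger graph in which every path of the given multiflow has nodes of
its own.

\begin{theorem}\label{th:prox}
Let $z$ be an optimal solution of~\eqref{eq:ip} for capacities $c$. Let
$c'\in\Z_+^V$ and $d:=\|c'-c\|_1$. Then there is an optimal solution $z'$ for
$c'$ such that
\[
  z'_j\ge z_j-4nd\qquad\text{for all } j\in J.
\]
\end{theorem}
\begin{proof}
Let $F$ be the multiflow given by $z$. We build a graph $\tilde G$ with the same
terminals. It contains the nodes of $G$ and, for each $P\in\supp F$ and each
inner node $v$ of $P$, a new node $v_P$. For an end $s$ of $P$ we put $s_P:=s$.
The node $v$ and the nodes $v_P$ are the \emph{twins} of $v$.

All other nodes of $\tilde G$ are \emph{connectors}. A connector is adjacent to
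exactly two twins, and there are no other edges. For each edge $uv\in EG$, every
twin of $u$ is joined to every twin of $v$ through a \emph{public} connector. In
addition, for each $P\in\supp F$ and each edge $uv\in EP$, the twins $u_P,v_P$
are joined through a \emph{private} connector of $P$. The twins $v_P$ and the
private connectors of $P$ form a $T$-path $\tilde P$. The paths $\tilde P$ are
the only $T$-paths of $\tilde G$ that avoid the public connectors.

Define capacities $\tilde c$ as follows. All inner nodes of $\tilde P$ get
$F(P)$, an inner node $v$ of $G$ gets its slack $z_v$, a terminal $s$ gets
$c(s)$, and a public connector gets $c(V)+c'(V)$. The twins of each $v\in V$
then have total capacity $c(v)$. To define $\tilde c'$, we change this total to
$c'(v)$. An increase is given to $v$ itself, and a decrease is shared among the
twins so that their capacities remain nonnegative integers. Thus
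$\|\tilde c'-\tilde c\|_1=d$, and $\tilde c'(v_P)\le F(P)$ for each inner node
$v$ of $P$. Let the cost $\tilde a$ be $a(v)$ on the twins of $v$ and $0$ on the
connectors.

An integer multiflow in $G$ that is feasible for $c$ lifts, through public
connectors, to one in $\tilde G$ that is feasible for $\tilde c$ and has the
same value and cost. Conversely, a $T$-path of $\tilde G$ determines a walk in
$G$; we \emph{project} it to a $T$-path contained in that walk. Projection
preserves feasibility and value, does not increase cost, and sends $\tilde P$ to
$P$. The same holds for $c'$ and $\tilde c'$. Consequently, optimal multiflows
in $\tilde G$ project to optimal multiflows in $G$, and the multiflow $\tilde F$
with weights $F(P)$ on the paths $\tilde P$ is optimal for the data
$(\tilde c,\tilde a,\lambda)$.

In order to use~(\ref{eq:loads})(ii), we need positive costs on the connectors.
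Let $b$ be $1$ on the private connectors, $n$ on the public ones, and $0$ on the
twins. Then $\tilde F$ is also optimal for the data $(\tilde c,b,n)$. Indeed, a
path $Q$ with a public connector has $n-b(Q)\le0$, whereas $n-b(\tilde P)>0$ and
the weight of $\tilde P$ cannot exceed $F(P)$. It follows that $\tilde F$ is
optimal for $(\tilde c,\kappa\tilde a+b,\kappa\lambda+n)$ for every
$\kappa\in\Z_+$. Choose $\kappa$ so large that every integer multiflow optimal
for $(\tilde c',\kappa\tilde a+b,\kappa\lambda+n)$ is optimal for
$(\tilde c',\tilde a,\lambda)$.

Now apply Lemma~\ref{lm:sens} and~(\ref{eq:loads}) to $\tilde G$, with costs
$\kappa\tilde a+b$ and parameter $\kappa\lambda+n$. We obtain an integer
multiflow $\tilde F'$, optimal for $(\tilde c',\tilde a,\lambda)$, such that
\begin{numitem}\label{eq:close}
in passing from $\tilde F$ to $\tilde F'$, no load grows by more than $4d$, and
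no load of a connector drops by more than $4d$.
\end{numitem}
Let $z'$ consist of the projection of $\tilde F'$ and its slacks with respect to
$c'$. Then $z'$ is optimal for $c'$.

Take $P\in\supp F$, and let $k:=|EP|$. Regard $\tilde F'$ as a family of paths
of weight one, and let $\calQ_i$ be the subfamily passing through the $i$-th
connector of $\tilde P$. By~(\ref{eq:close}), $|\calQ_i|\ge F(P)-4d$. For $i<k$,
all members of $\calQ_i\cup\calQ_{i+1}$ pass through the twin that lies between
the two connectors, and this twin has capacity at most $F(P)$. Hence
$|\calQ_i\setminus\calQ_{i+1}|\le4d$, and therefore
\[
  |\calQ_1\cap\dots\cap\calQ_k|\ge F(P)-4dk .
\]
A $T$-path through all connectors of $\tilde P$ is $\tilde P$ itself. So
$z'_P\ge z_P-4nd$.

Finally, take $v\in V$. As a node of $\tilde G$, it has slack $z_v$ with respect
to $\tilde F$ and $\tilde c$. Its capacity drops by at most $d$, and its load
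grows by at most $4d$. Since $z'_v$ is at least the total new slack of the twins
of $v$, we get $z'_v\ge z_v-5d\ge z_v-4nd$.
\end{proof}

Call an index $j\in J$ \emph{heavy} for $z$ if $z_j>4n^2$. Call a set
$S\subseteq J$ \emph{stable} if every vector of $\Z_+^J$ with support in $S$ is
optimal.

\begin{corollary}\label{cor:heavy}
The heavy indices of an optimal vector $z$ form a stable set.
\end{corollary}
\begin{proof}
Let $j$ be heavy, and let $e_j\in\Z^J$ be its unit vector. Apply
Theorem~\ref{th:prox} with $c':=Mz+M_j$, so that $d\le n$. We get an optimal
$z'$ with $z'_j\ge1$. The vector $z'-e_j$ is feasible for the capacities $Mz$,
whence $w\cdot z'\le w\cdot z+w_j$. Thus $z+e_j$ is optimal. Repeating this
step, we reach an optimal vector that dominates any prescribed vector supported
on the heavy indices. Now use~(\ref{eq:mono}).
\end{proof}

\section{Solving ($I_\lambda$) in strongly polynomial time}

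We solve~\eqref{eq:ip} for the capacities $\lfloor c/\Delta\rfloor$ with a
sequence of scales $\Delta$ that ends at $1$. By Corollary~\ref{cor:heavy}, the
heavy part of one solution can be rescaled to serve as a starting point for the
next. Simply halving $\Delta$ would take about $\log\|c\|_\infty$ iterations. An
orthogonal projection step lets us skip all but polynomially many scales.

\subsection{Reoptimization}

\begin{lemma}\label{lm:reopt}
Suppose we are given an optimal vector $z$ with $|\supp z|\le n$, and capacities
$c'\in\Z_+^V$. Let $d:=\|c'-Mz\|_1$. Then an optimal solution $z'$ for $c'$ with
$|\supp z'|\le n^4$ can be found with a number of operations polynomial in
$n+d$.
\end{lemma}
\begin{proof}
Put $z^-_j:=\max\{0,z_j-4nd\}$ and $c'':=c'-Mz^-$. By Theorem~\ref{th:prox},
some optimal solution for $c'$ dominates $z^-$. Hence $c''\ge0$, and $z^-+z''$
is optimal for $c'$ whenever $z''$ is optimal for $c''$. Since
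$c''(V)\le d+4n^3d$, such a $z''$ is provided by Lemma~\ref{lm:small}.

It remains to reduce the support. For each pair $\{s,t\}$ of terminals, direct
the $s$--$t$ paths of the resulting multiflow from $s$ to $t$ and add them up to
an integer flow. Decompose this flow into at most $2|EG|\le n^2$ paths and
cycles with integer weights, and discard the cycles. The value is preserved and
no load grows, so the multiflow remains optimal. Together with its slacks, it
has at most $n^4/2+n\le n^4$ nonzero entries.
\end{proof}

\subsection{Projection}

From now on $c$ denotes the input capacities. A vector $h\in\Q_+^J$ is
\emph{reduced} if the columns $M_j$, $j\in\supp h$, are linearly independent and
$Mh$ is the orthogonal projection of $c$ onto their span. In particular, $h=0$
is reduced, and every reduced $h$ has $|\supp h|\le n$. The next procedure
follows the minor cycles of Wolfe's nearest point method~\cite{Wol}.

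\begin{lemma}\label{lm:proj}
Given $h\in\Q_+^J$ with $|\supp h|\le n^4$, one can find in strongly polynomial
time a reduced $h'$ with $\supp h'\subseteq\supp h$ and
$\|c-Mh'\|_2\le\|c-Mh\|_2$.
\end{lemma}
\begin{proof}
Choose a basis among the columns indexed by $\supp h$. By Gaussian elimination,
find the vector $h^*$ supported on this basis for which $Mh^*$ is the projection
of $c$ onto the span of these columns. Then $\|c-Mh^*\|_2\le\|c-Mh\|_2$. If
$h^*\ge0$, return $h^*$. Otherwise move $h$ towards $h^*$ as far as
nonnegativity permits, and repeat. A move does not increase $\|c-Mh\|_2$, by
convexity, and it removes from the support some index $j$ with $h^*_j<0$. So
there are at most $n^4$ moves.

Each $h^*$ has polynomial size, being determined by $c$ and a $0,1$ matrix.
Write $h=p/q$ and $h^*=p^*/q^*$ with integer vectors $p,p^*$ and positive
integers $q,q^*$. The result of a move is $(p_jp^*-p^*_jp)/(p_jq^*-p^*_jq)$.
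Hence each move adds only a polynomial number of bits.
\end{proof}

\subsection{The algorithm}

We maintain a reduced vector $h$ with stable support. Initially $h:=0$. An
iteration consists of three steps.
\begin{enumerate}
\item Put $\rho:=\|c-Mh\|_\infty$ and
$\Delta:=\max\{1,\lfloor\rho/(10n^7)\rfloor\}$.
\item Apply Lemma~\ref{lm:reopt} to the vector $\lfloor h/\Delta\rfloor$ and the
capacities $\lfloor c/\Delta\rfloor$. Let $z$ be the result. If $\Delta=1$,
output $z$ and stop.
\item Let $z^*$ be obtained from $z$ by setting all non-heavy entries to zero.
Apply Lemma~\ref{lm:proj} to $\Delta z^*$, and take the result as the new $h$.
\end{enumerate}

The vector $\lfloor h/\Delta\rfloor$ is optimal because $\supp h$ is stable, so
Step~2 is legitimate. Step~3 preserves stability by Corollary~\ref{cor:heavy}.
If the algorithm stops, its output solves~\eqref{eq:ip}. Since
$\rho/\Delta\le20n^7$, we have
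\[
  \bigl\|\lfloor c/\Delta\rfloor-M\lfloor h/\Delta\rfloor\bigr\|_1
  \le n(1+\rho/\Delta+n)=O(n^8).
\]
Therefore an iteration takes a number of operations polynomial in $n$. Sizes of
numbers do not accumulate from one iteration to the next, since a reduced vector
is determined by $c$ and its support.

To finish the proof of Theorem~\ref{th:main}, we bound the number of iterations.
The argument is a variant of Goemans' lemma on geometrically decreasing sums
(see~\cite{Rad}).

\begin{lemma}
The algorithm stops after $O(n^3\log^2n)$ iterations.
\end{lemma}
\begin{proof}
We consider only iterations with $\Delta>1$. In these, $\rho\ge10n^7\Delta>0$.
The vector $z-z^*$ has at most $n^4$ nonzero entries, each at most $4n^2$. As
$Mz=\lfloor c/\Delta\rfloor$, we get
$\|c-M(\Delta z^*)\|_\infty\le\Delta(1+4n^6)\le5n^6\Delta$, and hence
\[
  \|c-M(\Delta z^*)\|_2\le5n^7\Delta\le\rho/2\le\tfrac12\|c-Mh\|_2 .
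\]
So each iteration at least halves $\|c-Mh\|_2$. If $\rho_i$ is the value of
$\rho$ in iteration~$i$, this implies
\begin{equation}\label{eq:decay}
  \rho_{i+p}\le2^{-p}n\rho_i .
\end{equation}

Let $B$ be the matrix formed by the columns $M_j$, $j\in\supp h$, at the start
of iteration $i$. The integer $\delta:=\det(B^\top B)$ satisfies
$1\le\delta\le n^n$, by Hadamard's inequality (for $h=0$ we put $\delta:=1$). We
have $c-Mh=\Pi c$, where $\Pi:=I-B(B^\top B)^{-1}B^\top$. The entries of the
orthogonal projector $\Pi$ lie in $[-1,1]$, and $\delta\Pi$ is an integer
matrix. Taking a suitable row of $\pm\delta\Pi$, we obtain $u_i\in\Z^V$ with
\[
  \|u_i\|_\infty\le n^n\qquad\text{and}\qquad
  \rho_i\le u_i\cdot c=\delta\rho_i\le n^n\rho_i .
\]

Put $p:=\lceil\log_2(2n^{n+1})\rceil$. By~\eqref{eq:decay},
$0<u_{i+p}\cdot c\le\frac12\,u_i\cdot c$. Select every $p$-th iteration, and
suppose that $q$ iterations are selected. Each of the corresponding numbers
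$u_i\cdot c$ exceeds the sum of all later ones, so their $2^q$ subset sums are
distinct. Then the subset sums of the vectors $u_i$ are distinct as well. These
are integer vectors with entries of absolute value at most $qn^n$. Thus
$2^q\le(2qn^n+1)^n$, which gives $q=O(n^2\log n)$. Since $p=O(n\log n)$, the
lemma follows.
\end{proof}

\begin{remark}
If a basic optimal solution $\bar z$ of the linear relaxation of~\eqref{eq:ip}
is available, then one application of Lemma~\ref{lm:reopt} suffices. Indeed,
$\lfloor\bar z\rfloor$ is optimal, by the argument used for~(\ref{eq:mono}), and
$\|c-M\lfloor\bar z\rfloor\|_1\le n^2$. In particular, some integer optimum $z$
satisfies $z_j\ge\lfloor\bar z_j\rfloor-4n^3$ for all $j\in J$.
\end{remark}

\section{Proof of Proposition~\ref{prop:exchange}}\label{sec:proof}

Put $r(v):=|y(v)-x(v)|$. For $k\in\Z_+^V$ with $k\le r$, let $x^k$ be obtained
from $x$ by moving each coordinate $x(v)$ by $k(v)$ units towards $y(v)$. Thus
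$x^0=x$ and $x^r=y$. We will show the following:
\begin{numitem}\label{eq:goal}
if $\|r\|_\infty\ge5$, then there are $m\ge2$ nonzero vectors
$k_1,\dots,k_m\in\Z_+^V$ with sum $r$ such that
$\nu(y)-\nu(x)\le\sum_j\bigl(\nu(x^{k_j})-\nu(x)\bigr)$.
\end{numitem}
This gives the proposition by induction on $\|r\|_1$. The case
$\|r\|_\infty\le4$ is trivial. Otherwise we apply the induction hypothesis to
each pair $x,x^{k_j}$ and concatenate the splittings.

To prove~(\ref{eq:goal}), we relate the numbers $\nu(x^k)$ to the degrees of the
homogeneous components of a single Pfaffian. We then express the top component
through the lower ones.

\subsection{Auxiliary graph}

We construct a graph $H$, with loops, in four steps.
\begin{enumerate}
\item For each $v\in V$, take a set $C_v$ of $\max\{x(v),y(v)\}$ \emph{copies}
of $v$. Join the copies of adjacent nodes, and attach a loop to every copy.
\item For each $s\in T$, add $2|C_s|$ \emph{ports of $s$}, and join each of them
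to all nodes of $C_s$ by \emph{port edges}. Join every two ports of $H$ by an
\emph{idle edge}.
\item For each $v\in V$, define a set $W_v$ of $r(v)$ nodes. If $y(v)\le x(v)$,
it is a subset of $C_v$. If $y(v)>x(v)$, it consists of new nodes, which are
matched to $r(v)$ different nodes of $C_v$ by edges called \emph{links}.
\item Within each $W_v$, add a \emph{special} edge between every two nodes and a
\emph{special} loop at every node. These loops are distinct from those of
Step~1.
\end{enumerate}

A \emph{cover} is a multiset of edges of $H$ in which every port has degree $1$
and every other node has degree $2$, a loop being counted twice. A component of
a cover is an idle edge, a cycle without ports, or a \emph{route}, that is, a
path joining two ports through at least one other node. Loops and doubled edges
count as cycles. A cover is \emph{proper} if each route joins ports of different
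terminals. Its \emph{type} is the vector $k\in\Z_+^V$ in which $k(v)$ is the
number of its special edges and loops in $W_v$, with multiplicities. Counting
degrees in $W_v$ shows that $k\le r$.

\begin{lemma}\label{lm:covers}
A proper cover of type $k$ has at most $\nu(x^k)$ routes. For $k=0$ and for
$k=r$ this bound is attained.
\end{lemma}
\begin{proof}
We claim that at most $2x^k(v)$ edges of the cover leave the set $C_v\cup W_v$.
If $y(v)\le x(v)$, the degrees in this set sum to $2x(v)$, and the special edges
and loops account for $2k(v)$. If $y(v)>x(v)$, the cover contains
$2r(v)-2k(v)$ links at $W_v$, with multiplicities. All leaving edges start in
$C_v$, where the degrees sum to $2y(v)$. So their number is at most
$2y(v)-2r(v)+2k(v)=2x(v)+2k(v)$. This proves the claim.

It follows that at most $x^k(v)$ routes meet $C_v\cup W_v$. Delete the ports and
contract each set $C_v\cup W_v$ to $v$. The routes become walks in $G$ between
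different terminals. Choosing a $T$-path in each walk, we get an integer
multiflow with load at most $x^k$. This proves the bound.

To attain it for $k=0$, begin by taking every link twice. For $k=r$, begin by
taking all special loops. In both cases all nodes added in Step~3 are covered,
and exactly $x^k(v)$ nodes of each $C_v$ are still uncovered. Lift $F_{x^k}$ to
disjoint paths on the uncovered copies, and extend these paths to distinct
ports. Cover the remaining copies by their loops from Step~1. The number of
remaining ports is even, so they can be paired by idle edges.
\end{proof}

\subsection{A Pfaffian that enumerates proper covers}

We attach a two-dimensional space to each node and distinguish the terminals by
different lines in it. This idea comes from the reduction of Mader's problem to
linear matroid parity by Lov\'asz~\cite{Lov} and
Schrijver~\cite[Chapter~73]{Sch}. Reading an optimal value from the degree of a
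Pfaffian is also a known device, see~\cite{CGM,IK}. The algebraic facts we need
are recalled in the Appendix.

Take an indeterminate $\theta$ and an indeterminate $X_e$ for each non-special
edge or loop $e$. Let $K$ be the field of rational functions in these over $\Q$.
We write $\deg$ for the degree in $\theta$; for a fraction it is the degree of
the numerator minus that of the denominator, and $\deg0=-\infty$. For each $v$,
let $Y_v=(Y_{ij})_{i,j\in W_v}$ be a symmetric matrix of further indeterminates,
and let $Y$ denote all of them together. The \emph{weight} $\gamma_e$ of $e=ij$
is $Y_{ij}$ if $e$ is special, $\theta X_e$ if $e$ is a port edge, and $X_e$
otherwise.

Consider the exterior algebra over $K[Y]$ with one generator $\xi_i$ for each
port $i$ and two generators $\xi_i,\eta_i$ for each other node $i$ of $H$. The
number of generators is even. Choose distinct integers $\tau_s$, $s\in T$, and
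put $\eta_i:=\tau_s\xi_i$ for each port $i$ of $s$. For nodes $i,j$, define
\[
  \omega(i,j):=\xi_i\eta_j+\xi_j\eta_i .
\]
For an edge $e=ij$, let $\omega_e$ be $\xi_i\eta_i$ if $e$ is a loop,
$\xi_i\xi_j$ (in either order) if $e$ is idle, and $\omega(i,j)$ otherwise. Put
$\Omega:=\sum_e\gamma_e\omega_e$. Separating the special edges and loops, we can
write
\begin{equation}\label{eq:Omega}
  \Omega=\Omega'+\sum_{v\in V}\Omega_v,\qquad
  \Omega_v:=\sum_{i\in W_v}\sum_{j\in W_v}Y_{ij}\,\xi_i\eta_j ,
\end{equation}
where $\Omega'$ does not involve $Y$. Let $Z$ be the coefficient of the product
of all generators in $\exp\Omega$. Let $Z_k$ be the part of $Z$ of
\emph{multidegree} $k$, that is, of degree $k(v)$ in the entries of $Y_v$ for
each $v$. Finally, put
\[
  D:=\prod\nolimits_{v\in V}\det Y_v ,
\]
where an empty determinant equals $1$.

\begin{lemma}\label{lm:deg}
\begin{itemize}
\item[\rm(i)] $Z=\sum_{0\le k\le r}Z_k$, and $\deg Z_k\le2\nu(x^k)$.
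\item[\rm(ii)] $\deg Z_0=2\nu(x)$; in particular, $Z_0\ne0$.
\item[\rm(iii)] $Z_r=\zeta D$ for some $\zeta\in K$ with $\deg\zeta=2\nu(y)$.
\end{itemize}
\end{lemma}
\begin{proof}
The elements $\omega_e$ commute. So $\exp\Omega$ is the sum of the products
$\prod_e(\gamma_e\omega_e)^{m_e}/m_e!$ over all multisets $(m_e)$ of edges. Each
$\omega_e$ has degree one in the generators of either end of $e$, or degree two
if $e$ is a loop. Hence only covers contribute to $Z$.

If $j$ is not a port and $i,l\ne j$ (possibly $i=l$), then
\[
  \omega(i,j)\,\omega(j,l)=\xi_i\eta_j\xi_j\eta_l+\xi_j\eta_i\xi_l\eta_j
  =-\xi_j\eta_j\,\omega(i,l).
\]
Also $\omega(i,i)=2\xi_i\eta_i$. Consequently, the product of the $\omega_e$
along a cycle other than a loop is $\pm2\prod_j\xi_j\eta_j$, where $j$ runs over
the nodes of the cycle. The product along a route from a port $i$ of $s$ to a
port $l$ of $t$ is
\[
  \pm\,\omega(i,l)\prod\nolimits_j\xi_j\eta_j
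  =\pm(\tau_t-\tau_s)\,\xi_i\xi_l\prod\nolimits_j\xi_j\eta_j ,
\]
where $j$ runs over the intermediate nodes. Thus a cover contributes a rational
multiple of the monomial $\prod_e\gamma_e^{m_e}$, and the multiple is nonzero
exactly when the cover is proper.

Different covers have different monomials, so nothing cancels. The multidegree
of such a monomial is the type of the cover, and its degree in $\theta$ is twice
the number of routes. Now Lemma~\ref{lm:covers} gives (i), (ii) and
$\deg Z_r=2\nu(y)$.

By~\eqref{eq:Omega}, the part of $\exp\Omega$ of multidegree $r$ is
$\exp(\Omega')\prod_v\Omega_v^{r(v)}/r(v)!$. Since $|W_v|=r(v)$,
\[
  \frac{\Omega_v^{r(v)}}{r(v)!}
  =\prod_{i\in W_v}\Bigl(\xi_i\sum_{j\in W_v}Y_{ij}\eta_j\Bigr)
  =\det Y_v\prod_{i\in W_v}\xi_i\eta_i .
\]
This gives the factorization in~(iii).
\end{proof}

\subsection{A vanishing identity}

Let $D(\partial)$ be the differential operator obtained from $D$ by replacing
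$Y_{ii}$ with $\partial/\partial Y_{ii}$, and $Y_{ij}$ with
$\frac12\,\partial/\partial Y_{ij}$ for $i\ne j$. For a formal power series
$\varphi$ in $Y$, let $L(\varphi)$ be the constant term of $D(\partial)\varphi$.
This functional has three properties:
\begin{numitem}\label{eq:L}
\begin{itemize}
\item[(i)] $L(\varphi)$ is a fixed rational linear combination of the
coefficients of $\varphi$ at the monomials of multidegree $r$;
\item[(ii)] $L(D)$ is a positive rational number;
\item[(iii)] if $S_v=(S_{ij})_{i,j\in W_v}$ are symmetric matrices not involving
$Y$, then
\[
  L\Bigl(\exp\sum_v\sum_{i\in W_v}\sum_{j\in W_v}Y_{ij}S_{ij}\Bigr)
  =\prod_v\det S_v .
\]
\end{itemize}
\end{numitem}
Indeed, (i) holds because $D$ has multidegree $r$. For (ii), note that $L(D)$ is
a sum of the squared coefficients of $D$ with positive rational weights. For
(iii), the operator that replaces $Y_{ij}$ multiplies the exponential by
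$S_{ij}$.

Since $Z/Z_0$ has constant term $1$, it is invertible in $K[[Y]]$. The constant
$4$ in Proposition~\ref{prop:exchange} comes from the next lemma.

\begin{lemma}\label{lm:vanish}
If $\|r\|_\infty\ge5$, then $L\bigl((Z/Z_0)^{-2}\bigr)=0$.
\end{lemma}
\begin{proof}
Let $A$ and $A_Y$ be the skew-symmetric matrices of the forms $\Omega'$ and
$\sum_v\Omega_v$, with rows and columns indexed by the generators. The nonzero
entries of $A_Y$ are
\[
  A_Y(\xi_i,\eta_j)=Y_{ij},\qquad A_Y(\eta_j,\xi_i)=-Y_{ij}
  \qquad(i,j\in W_v,\ v\in V).
\]
By~(\ref{eq:pf}), $Z^2=\det(A+A_Y)$ and $Z_0^2=\det A$. So $A$ is invertible
over $K$, and
\[
  (Z/Z_0)^{-2}=\det(I-Q)^{-1},\qquad\text{where } Q:=-A^{-1}A_Y .
\]
Let $p,q$ be vectors of new commuting indeterminates. By MacMahon's theorem in
the form~\eqref{eq:mac}, the series $\det(I-Q)^{-1}$ is obtained from
$\exp(p^\top Qq)$ by applying a $K$-linear map $\calE\colon K[p,q]\to K$ to the
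coefficient of each monomial in $Y$. This operation commutes with $L$,
by~(\ref{eq:L})(i). Hence it suffices to show that $L(\exp(p^\top Qq))=0$.

Put $u^\top:=-p^\top A^{-1}$. This vector does not involve $Y$, and
\[
  p^\top Qq=u^\top A_Yq=\sum_v\sum_{i\in W_v}\sum_{j\in W_v}Y_{ij}R_{ij},
  \qquad R_{ij}:=u(\xi_i)q(\eta_j)-q(\xi_i)u(\eta_j).
\]
Each matrix $R_v=(R_{ij})_{i,j\in W_v}$ has rank at most $2$ over the field
$K(p,q)$. As $Y_v$ is symmetric, we may replace $R_v$ in this sum by the
symmetric matrix $S_v:=\frac12(R_v+R_v^\top)$, whose rank is at most $4$. Thus
$\det S_v=0$ for any node $v$ with $r(v)\ge5$, and~(\ref{eq:L})(iii) completes
the proof.
\end{proof}

The lemma is related to the Cayley identity for symmetric matrices
(see~\cite{CSS}), by which $\det(\partial)$ annihilates $(\det Y_v)^{-2}$ when
the order of $Y_v$ is at least~$5$.

\subsection{Completing the proof}

Assume $\|r\|_\infty\ge5$, and expand
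\[
  (Z/Z_0)^{-2}=\sum_{m\ge0}(-1)^m(m+1)\Bigl(\sum_{k\ne0}Z_k/Z_0\Bigr)^m .
\]
Apply $L$. The result is zero by Lemma~\ref{lm:vanish}, and only the terms of
multidegree $r$ contribute. The contribution of $m=1$ is $-2L(Z_r)/Z_0$. Using
Lemma~\ref{lm:deg}(iii), we obtain
\[
  2L(D)\,\frac{\zeta}{Z_0}
  =\sum_{m\ge2}(-1)^m(m+1)
   \sum_{\substack{k_1+\dots+k_m=r\\ k_1,\dots,k_m\ne0}}
   \frac{L(Z_{k_1}\cdots Z_{k_m})}{Z_0^m}.
\]
This is an equality in $K$ with finitely many terms. By~(\ref{eq:L})(ii) and
Lemma~\ref{lm:deg}, the left-hand side has degree exactly
$2\bigl(\nu(y)-\nu(x)\bigr)$. So some term on the right has at least this
degree. On the other hand, (\ref{eq:L})(i) and Lemma~\ref{lm:deg} show that the
term for $k_1,\dots,k_m$ has degree at most
$2\sum_j\bigl(\nu(x^{k_j})-\nu(x)\bigr)$. This proves~(\ref{eq:goal}), and with
it Proposition~\ref{prop:exchange} and Theorem~\ref{th:main}. \qed

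\section{Half-integer primal and dual solutions}

Let ($N_\lambda$) be the problem of maximizing $\Phi$ over all feasible
multiflows. Its linear programming dual is
\begin{nameditem}{$D_\lambda$}
Minimize $c\cdot l$ over the polyhedron
$\Lambda:=\{l\in\R_+^V\mid l(P)\ge\lambda-a(P)\text{ for all }P\in\calP\}$.
\end{nameditem}
We use the following existence result.

\begin{theorem}[Babenko and Karzanov~\cite{BK}]\label{th:bk}
For all $c,a\in\Z_+^V$ and $\lambda\in\Z_+$, each of the problems ($N$),
($N_\lambda$) and ($D_\lambda$) has a half-integer optimal solution.
\end{theorem}

\begin{theorem}\label{th:half}
For each of these three problems, a half-integer optimal solution can be found
by one run of the algorithm of Theorem~\ref{th:main} and a number of further
elementary operations polynomial in $n$.
\end{theorem}
\begin{proof}
For ($N$) or ($N_\lambda$), solve ($I$) or ($I_\lambda$) with the capacities
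$2c$ and halve the weights. This gives a best half-integer multiflow, which is
optimal by Theorem~\ref{th:bk}.

For ($D_\lambda$), we read a solution from the digits of an optimal value; the
same device is used in~\cite{BK} to recover loads. A vertex $l$ of $\Lambda$ is
the unique minimizer of some integer objective. That objective is nonnegative,
since $\Lambda+\R_+^V=\Lambda$. So $l$ is half-integer by Theorem~\ref{th:bk}.
Moreover, $l(v)\le\lambda$ for all $v$, as otherwise no constraint containing
$l(v)$ would be tight.

Let $V=\{v_1,\dots,v_n\}$ and $U:=2\lambda+2$. Put
$\bar c(v_i):=U^nc(v_i)+U^{i-1}$; these numbers have polynomial size. Solve
($I_\lambda$) with the capacities $2\bar c$. By Theorem~\ref{th:bk} and duality,
the optimal value is the minimum, over the vertices $l$ of $\Lambda$, of
\[
  2\bar c\cdot l=U^n(2c\cdot l)+\sum_{i=1}^nU^{i-1}\cdot2l(v_i).
\]
Here $2c\cdot l$ is an integer and $2l(v_i)\in\{0,\dots,U-1\}$, so the last sum
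is less than $U^n$. Therefore a minimizing vertex also minimizes $c\cdot l$, and
the numbers $2l(v_i)$ are the last $n$ digits of the optimal value in base $U$.
\end{proof}

\section*{Appendix: Pfaffians and MacMahon's theorem}
\refstepcounter{section}

We state the two classical facts used in Section~\ref{sec:proof}.

\subsection{Pfaffians}

The exterior algebra on generators $e_1,\dots,e_{2s}$ over a commutative
$\Q$-algebra is defined by the relations $e_ie_j=-e_je_i$. Its elements of even
degree are central. A form $\Omega=\sum_{i<j}A_{ij}e_ie_j$ determines a
skew-symmetric matrix $A$, and $\exp\Omega=\sum_m\Omega^m/m!$ is a finite sum.
The following is standard (see, e.g., \cite[Appendix~A]{CSS}):
\begin{numitem}\label{eq:pf}
the coefficient of $e_1\cdots e_{2s}$ in $\exp\Omega$ is the Pfaffian of $A$,
and its square equals $\det A$.
\end{numitem}

\subsection{MacMahon's master theorem}

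Let $Q$ be a square matrix whose entries are linear forms in indeterminates $Y$
over a field $K$ of characteristic zero, and let $p,q$ be vectors of further
indeterminates. For a multi-index $\alpha$, write $\alpha!:=\prod_i\alpha_i!$,
and let $[q^\alpha]$ denote extraction of the coefficient of
$\prod_iq_i^{\alpha_i}$. MacMahon's master theorem~\cite{Mac} states that
\[
  \det(I-Q)^{-1}=\sum_\alpha\,[q^\alpha]\prod_i(Qq)_i^{\alpha_i}.
\]
The term for $\alpha$ is homogeneous of degree $\sum_i\alpha_i$ in $Y$, so this
is an equality in $K[[Y]]$. Observe that
$\prod_i(Qq)_i^{\alpha_i}=\alpha!\,[p^\alpha]\exp(p^\top Qq)$. Define the
$K$-linear map $\calE\colon K[p,q]\to K$ by
$\calE(\psi):=\sum_\alpha\alpha!\,[p^\alpha q^\alpha]\psi$, and let it act
coefficientwise on power series in $Y$. Then the theorem reads
\begin{equation}\label{eq:mac}
  \det(I-Q)^{-1}=\calE\bigl(\exp(p^\top Qq)\bigr).
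\end{equation}

\end{document}
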